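# A sharp no-go theorem for the $n$-twistor description of a massive particle in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that all $\mathrm{Spin}(2,d)$ charges of an $n$-twistor system, and not only its momentum, are reproduced by $\nu_d$ twistors. Here $\nu_d=4,3,2,3,2$ for $d=3,\dots,7$, while for $d\ge8$ it equals 1, 2 or 3 according to $d$ modulo 8. This is exactly the number of twistors needed to describe all massive spinning particles in $AdS_{d+1}$. For $d\le11$ we find the least number for every value of the energy and spins. A single twistor describes an open set of massive particles if and only if $d\ge12$.

## I. Introduction

In the 1970s, Penrose, Perjés and Hughston represented massive particles in four-dimensional Minkowski space by systems of $n\ge2$ twistors [1–3]. The question of how many twistors are really needed was taken up much later. Routh and Townsend singled out $n=2$ by counting constraints in a class of models [4]. Okano and Deguchi gave a model-independent argument: a $U(n)$ transformation reduces the momentum $p_{\alpha\dot\alpha}=\sum_i\bar\pi^i_\alpha\pi_{i\dot\alpha}$ to at most two terms [5]. Their reduction extends to the twistors themselves when all of them are incident with one common point. They left open the problem of finding the necessary number of twistors in anti-de Sitter space.

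Twistors for $AdS_{d+1}$ are spinors of its isometry group $G=\mathrm{Spin}(2,d)$, which is also the conformal group of $d$-dimensional Minkowski space. A massive spinless particle in $AdS_5$ has a two-twistor description [6]. Cederwall found that four twistors are needed in $AdS_4$ and, using twistors of one chirality, in $AdS_7$ [7]. Two-twistor models in these three spaces were developed in Ref. [8], and Joung and Oh constructed twistor actions for many of their coadjoint orbits [9]. These works use the isomorphisms of $G$ with classical matrix groups for $d=3,4,6$, which turn the number of twistors into the rank of a matrix. Twistor variables in general dimension have been introduced [10], but we know of no determination of their least number beyond these three cases.

Let $d\ge3$ and $r=\lfloor d/2\rfloor$. Let $\Gamma_M$ $(M=0',0,1,\dots,d)$ generate the Clifford algebra of signature $(-,-,+,\dots,+)$, and write $\Gamma_{MN}=\Gamma_M\Gamma_N$ for $M\ne N$. A *twistor* is a vector in an irreducible real module of the even Clifford algebra, that is, a minimal real spinor of $G$. It has $4,8,16,16,32,32,32,32,64$ real components for $d=3,\dots,11$. For $d\equiv2\pmod4$ there are two chiralities, and we allow both.

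Choose a Euclidean product for which all $\Gamma_{MN}$ are orthogonal, and put $I=\Gamma_{0'0}$. The $\Gamma_{MN}$ are either antisymmetric and commute with $I$, or symmetric and anticommute with $I$. Hence $\Omega(Z,Z')=(IZ,Z')$ is a $G$-invariant symplectic form. The charges of $n$ twistors are

$$
J_{MN}=\frac12\sum_{i=1}^n\Omega(Z_i,\Gamma_{MN}Z_i),\qquad J_{0'0}=\frac12\sum_{i=1}^n|Z_i|^2 . \tag{1.1}
$$

As in Ref. [5], every twistor contributes positive energy. No incidence relation is assumed.

A *particle* $(E;s)$ is the $G$-orbit of the tensor $J$ whose only independent nonzero components are

$$
J_{0'0}=E>0,\qquad J_{2j-1,2j}=s_j,\qquad E\ge s_1\ge\dots\ge s_{r-1}\ge|s_r| , \tag{1.2}
$$

with $s_r\ge0$ for odd $d$, and $E\ge s_1\geq0$ when $r=1$. It is massive if $E>s_1$. Let $\tau(E;s)$ be the least number of twistors whose charges (1.1) can lie on this orbit.

Every model of the particle with Noether charges (1.1) needs at least $\tau$ twistors, whatever its constraints. Conversely, suppose that $J(Z)$ lies on the orbit. By equivariance, $\Omega$ restricted to $G\cdot Z$ is proportional to the pull-back of the orbit's symplectic form. Constraining the free twistor action to $G\cdot Z$ therefore gives an action for the particle.

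Define $\nu_3=4$, $\nu_4=3$, $\nu_5=2$, $\nu_6=3$, $\nu_7=2$, and for $d\ge8$

| $d \bmod 8$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $\nu_d$ | 2 | 2 | 3 | 2 | 2 | 1 | 2 | 1 |

For $d\equiv2\pmod 4$, the $\nu_d$ twistors are taken with chiralities $(+,+,-)$ or $(+,-)$.

**Theorem:**

**(a)** The charges (1.1) of any number of twistors are equal to the charges of $\nu_d$ twistors. Every particle has $\tau\le\nu_d$, and $\tau=\nu_d$ on a nonempty open set of massive particles.

**(b)** For $d\le11$, $\tau$ is given by the following table, in which $s_r$ stands for $|s_r|$.

| $d$ | $\tau=1$ exactly when | otherwise $\tau=2$ exactly when | otherwise |
|---|---|---|---|
| 3 | never | $E=s_1$ | 4 |
| 4 | $E=s_1=s_2$ | $E=s_1$ or $s_1=s_2$ | 3 |
| 5 | $E=s_1=s_2$ | always | |
| 6 | $E=s_1=s_2=s_3$ | $E=s_1$ or $s_1=s_2$ | 3 |
| 7 | $E=s_1=s_2$ or $s_1=s_2=s_3$ | always | |
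| 8 | $E=s_1=s_2=s_3$ or $s_1=\dots=s_4$ | always | |
| 9 | $E=s_1=\dots=s_4$ | always | |
| 10 | $E=s_1=\dots=s_5$ | $(E=s_1,\ s_2=s_3,\ s_4=s_5)$, $(E=s_1,\ s_3=s_4)$ or $(s_1=s_2,\ s_3=s_4)$ | 3 |
| 11 | $E=s_1=s_2$ and $s_3=s_4=s_5$ | always | |

**(c)** For $d\ge12$, $\tau=1$ whenever $E\ge|s_1|+\dots+|s_r|$.

Part (a) is a no-go statement in two directions: more than $\nu_d$ twistors give no new value of any charge, and fewer miss an open set of massive particles. It answers the question of Ref. [5] for every $AdS_{d+1}$ with $d\ge3$. The rows $d=3,4$ of part (b), and the case of a single chirality in $d=6$, are implicit in the dual-pair description [7,9] and are included for completeness.

Section II contains five lemmas and the proof. Section III discusses consequences and limitations.

## II. A proof of the theorem

We first rewrite the problem in terms of $\mathrm{Spin}(d)$. Regard $I$ as multiplication by $i$. A system of twistors is then a vector $\psi$ in a complex Hermitian space $W$, on which $\mathrm{Spin}(d)$ acts unitarily. For $a,b=1,\dots,d$,

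$$
E=\tfrac12|\psi|^2,\qquad S_{ab}:=J_{ab}=\tfrac12\langle\psi,-i\gamma_a\gamma_b\psi\rangle . \tag{2.1}
$$

The operators $\Gamma_{0a}$ are antilinear. Hence $J_{0'a}$ and $J_{0a}$ are, up to sign, the real and imaginary parts of the nondegenerate complex quadratic forms $q_a(\psi)=\frac12\langle\Gamma_{0a}\psi,\psi\rangle$.

Let $\Delta$ be the Dirac module of $\mathrm{Spin}(d)$, with chiral halves $\Delta_\pm$ for even $d$, and let $C$ be the charge conjugation matrix. The classification of spinors and their vector-valued pairings [11] gives, for one twistor and up to normalization,

| $d\bmod 8$ | $W$ | $q_a$ |
|---|---|---|
| 1, 3 | $\Delta$ | $\psi^{\rm T}C\gamma_a\psi$ |
| 5, 7 | $\Delta\otimes\mathbb C^2$ | $\psi_1^{\rm T}C\gamma_a\psi_2$ |
| 0, 4 | $\Delta_+\oplus\Delta_-$ | $\psi_+^{\rm T}C\gamma_a\psi_-$ |
| 2 | $\Delta_\pm$ | $\psi^{\rm T}C\gamma_a\psi$ |
| 6 | $\Delta_\pm\otimes\mathbb C^2$ | $\psi_1^{\rm T}C\gamma_a\psi_2$ |

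In the second and last rows, $C\gamma_a$ is antisymmetric. For several twistors we take orthogonal sums, so that $W\subset\Delta\otimes F$ for a *flavor* space $F$. Put

$$
X=\{\psi\in W:\ q_a(\psi)=0\ \text{for all }a\}. \tag{2.2}
$$

This cone is the nilpotence variety of the $d$-dimensional supersymmetry algebra [12].

The *labels* of $S$ are the numbers $s_j$ in its normal form under rotations. The twistors describe $(E;s)$ precisely when $\sigma=s/E$ is the normalized label vector of some nonzero $\psi\in X$. The allowed $\sigma$ fill a simplex $\Sigma_d$. With $\omega_k=(1^k,0^{r-k})$, its vertices are $\omega_0,\dots,\omega_r$ for odd $d$. For even $d$ they are $\omega_0,\dots,\omega_{r-2}$ and $\omega_\pm=(1^{r-1},\pm1)$.

Let $|\varepsilon\rangle$, $\varepsilon\in\{\pm1\}^r$, be the weight basis of $\Delta$, with $-i\gamma_{2j-1}\gamma_{2j}|\varepsilon\rangle=\varepsilon_j|\varepsilon\rangle$. The weights of $\Delta_+$ have an even number of minus signs. For $\psi=\sum_m c_m|\varepsilon^{(m)}\rangle\otimes u_m$ with unit flavor vectors $u_m$, conservation of weight gives two rules.

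- **(R1)** Suppose that any two distinct terms have orthogonal flavors, have opposite chiralities, or differ in at least three places. Then the only independent nonzero components of $S$ are $S_{2j-1,2j}=\frac12\sum_m|c_m|^2\varepsilon^{(m)}_j$.
- **(R2)** Two terms, possibly equal, contribute nothing to $q$ if they agree in at least two places or belong to different twistors.

Rule (R1) is the known method of root-distinct weights [13]. For $k<r$ and orthonormal $u,u'$, it shows that

$$
\Psi_k=|{+}^r\rangle\otimes u+|{+}^k{-}^{r-k}\rangle\otimes u' \tag{2.3}
$$

has $\sigma=\omega_k$. The same holds with $u'=u$ if $r-k\ge3$. The vertices $\omega_r$ and $\omega_\pm$ are given by single weight vectors, which lie in $X$ for $r\ge2$.

**Lemma 1:** Let $Y\subset W$ be a nonzero irreducible closed algebraic cone stable under $\mathrm{Spin}(d)$. Then the vectors $\sigma$ of its nonzero points form a convex polytope.

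This is the convexity theorem for moment maps of irreducible, possibly singular, projective varieties [14,15].

**Lemma 2:** If $N=\dim_{\mathbb C}W\ge4d-2$, then $X$ is irreducible.

*Proof.* The differentials $dq_a$ are dependent at $\psi$ exactly when $\psi$ lies in the radical of $v\cdot q$ for some nonzero $v\in\mathbb C^d$. This radical is $W_v=\{\psi\in W:(v\cdot\gamma)\psi=0\}$. It vanishes unless $v$ is null.

For null $v$ we have $W=W_v\oplus W_{\bar v}$, with both summands of dimension $N/2$. The form $\bar v\cdot q$ has radical $W_{\bar v}$, so it is nondegenerate on $W_v$. Thus $\dim(X\cap W_v)\le N/2-1$. Null directions form a variety of dimension $d-2$. The points of $X$ with dependent differentials therefore form a set of dimension at most

$$
N/2+d-3\le N-d-2 .
$$

Every component of $X$ has dimension at least $N-d$. It follows that $X$ is a complete intersection, nonsingular in codimension one, and hence normal [16]. A cone is connected, and a connected normal variety is irreducible. ∎

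**Lemma 3:** One has $E=|s_1|=\dots=|s_k|$ if and only if $\psi$ is annihilated by an isotropic $k$-plane in $\mathbb C^d$. If $2k<d$, a rotation then brings $\psi$ to the form $|{+}^k\rangle\otimes\chi$, and the remaining labels are those of the $\mathrm{Spin}(d-2k)$ spinor $\chi$.

*Proof.* By Eq. (2.1), $|S_{2j-1,2j}|\le E$. Equality holds exactly when $\psi$ is an eigenvector of $-i\gamma_{2j-1}\gamma_{2j}$, that is, when one of $\gamma_{2j-1}\pm i\gamma_{2j}$ annihilates it. Every isotropic $k$-plane can be rotated into one spanned by such vectors. Generators that change any of the first $k$ weights have zero expectation value in $|{+}^k\rangle\otimes\chi$. ∎

We shall use some standard facts about spinors [17]. A pure spinor in even dimension has $S=EK$, where $K$ is an orthogonal complex structure whose orientation is fixed by the chirality. Chiral spinors of $\mathrm{Spin}(4)$ and all spinors of $\mathrm{Spin}(5)$ are pure.

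By triality, a chiral spinor of $\mathrm{Spin}(8)$ can be rotated into the span of two opposite weight vectors. It therefore has $S=\alpha K$ with $\alpha\ge0$, and the orientation of $K$ is again fixed by the chirality. Restricting to $\mathbb R^7$, we see that a spinor of $\mathrm{Spin}(7)$ has three equal labels.

**Lemma 4:** Let $K,K'$ be orthogonal complex structures on $\mathbb R^{2m}$, and let $\alpha,\beta\ge0$. The absolute values of the labels of $\alpha K+\beta K'$, in decreasing order, have the following form, where $\delta=|\alpha-\beta|$.

| $m$ | same orientation | opposite orientations |
|---|---|---|
| 2 | $(x,x)$ | $(\alpha+\beta,\delta)$ |
| 3 | $(\alpha+\beta,x,x)$ | $(x,x,\delta)$ |
| 4 | $(x,x,y,y)$ | $(\alpha+\beta,x,x,\delta)$ |
| 5 | $(\alpha+\beta,x,x,y,y)$ | $(x,x,y,y,\delta)$ |

*Proof.* The symmetric operator $A=-\frac12(KK'+K'K)$ commutes with $K$ and $K'$, and has eigenvalues $c\in[-1,1]$. Moreover,

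$$
-(\alpha K+\beta K')^2=\alpha^2+\beta^2+2\alpha\beta A .
$$

On the eigenspaces with $c=\pm1$ we have $K'=\pm K$, and the labels have absolute value $\alpha+\beta$ or $\delta$, respectively. On an eigenspace with $|c|<1$, the operators $K$ and $(K'-cK)/\sqrt{1-c^2}$ are anticommuting complex structures. Such an eigenspace is quaternionic, so its labels come in pairs and $K,K'$ induce the same orientation on it. The orientations on $\mathbb R^{2m}$ are thus opposite exactly when the eigenspace $c=-1$ has odd complex dimension. Counting labels gives the table. ∎

**Lemma 5:** For every $r\ge6$ there is a linear code $\mathcal C\subset\mathbb F_2^r$ such that its nonzero words have weights between $3$ and $r-2$, and its dual has no word of weight 1 or 2. For odd $r$, all its weights can be taken even.

*Proof.* Let $r\ge7$ be odd. Divide the coordinates into one or three blocks of size 3, together with blocks of size 4. Assign to each coordinate an element $h_j\in\mathbb F_2^2$, using distinct elements within each block. Let $\mathcal C$ consist of the words $c$ that have even weight on every block and satisfy $\sum_jc_jh_j=0$.

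A word of weight 2 would lie in one block and violate the last condition. A word of weight $r-1$ would require a single block of size 3, weight 2 on that block, and full weight on all the others. Full blocks of size 4 contribute zero to $\sum_jc_jh_j$, so this also violates the last condition. All nonzero weights therefore lie in $[4,r-3]$.

A dual word has entries $a_B+\ell(h_j)$, where $a_B$ depends only on the block and $\ell$ is a linear form. If $\ell=0$, its support is a union of blocks. If $\ell\ne0$, it has weight at least 1 on each block of size 3, and weight 2 on each block of size 4. In both cases a nonzero dual word has weight at least 3.

For even $r\ge6$, delete one coordinate from the code of length $r+1$. The nonzero weights then lie in $[3,r-2]$. The new dual words are the old ones that vanish at the deleted coordinate. ∎

**Proof of the theorem:** We treat the three parts in turn.

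### A. Part (a)

*Every particle is described by $\nu_d$ twistors.* By Lemma 1, it suffices to find an irreducible invariant cone $Y\subset X$ on which all vertices of $\Sigma_d$ are attained. The following six cases cover all $d\ge3$.

(i) $d=3,5,7$. Here $F=\mathbb C^4$, and $q$ is built from a nondegenerate symmetric or antisymmetric form on $F$. Choose an isotropic plane $F_0\subset F$ and put $Y=\Delta\otimes F_0$. This linear subspace of $X$ contains the weight vectors and the $\Psi_k$ with $u,u'\in F_0$.

(ii) $d=4$. Take the linear space $Y$ in which two twistors lie in $\Delta_+$ and the third lies in $\Delta_-$. It is contained in $X$ and attains $\omega_0$ and $\omega_\pm$.

(iii) $d\equiv0\pmod4$ with $d\ge8$, or $d\equiv1,3\pmod8$ with $d\ge11$. Two twistors give $N=2^{r+1}\ge4d-2$, so we may take $Y=X$ by Lemma 2. Place the two terms of $\Psi_k$ in different twistors. Then $\Psi_k\in X$ by (R2).

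(iv) $d=6$ or $d\equiv2\pmod8$. The three twistors give $N=24$ for $d=6$, and $N=3\cdot2^{r-1}$ otherwise. Again $N\ge4d-2$ and we take $Y=X$. Place the first term of $\Psi_k$ in a positive twistor. Place the second in the other positive twistor if $r-k$ is even, and in the negative one if $r-k$ is odd.

(v) $d\equiv5,6,7\pmod8$ with $d\ge13$. Now $N=2^{r+1}\ge4d-2$, and $Y=X$. If $d$ is even and $r-k$ is odd, place the two terms in the two twistors. In all other cases use one twistor, with flavor space $\mathbb C^2$. For $k\ge2$ take $u\perp u'$ and apply (R2). For $k\le1$ take $u'=u$, which is allowed because $r-k\ge3$. Then $q=0$ because the flavor pairing is antisymmetric.

(vi) $d=9$. Lemma 2 does not apply, so we select a component of $X$. In an orthonormal basis of isotropic flavor vectors, the equations read $\psi_1^{\rm T}C\gamma_a\psi_2=0$. We have

$$
(\gamma_a\psi_1)^{\rm T}C(\gamma_b\psi_1)=\delta_{ab}\,\psi_1^{\rm T}C\psi_1 .
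$$

Over the open set $\psi_1^{\rm T}C\psi_1\ne0$, the nine linear equations for $\psi_2$ are therefore independent, and their solutions form a vector bundle. Its closure $Y$ is irreducible. It is stable under $\mathrm{Spin}(9,\mathbb C)$ and under separate rescalings of $\psi_1$ and $\psi_2$.

The cone $Y$ contains every pair $(\psi_1,0)$, which gives $\omega_0$, $\omega_1$ and $\omega_4$. By (R2), it contains

$$
\big(|{+}{+}{+}{+}\rangle+t\,|{-}{-}{-}{-}\rangle,\ \ |{+}{+}{-}{-}\rangle\big)
$$

for $t\ne0$, and hence also for $t=0$. This gives $\omega_2$.

The subgroup $\mathrm{Spin}(5,\mathbb C)=Sp(4,\mathbb C)$ acting on the last two places is transitive on pairs of spinors with a given nonzero symplectic product. Rescaling and taking the closure, we find that $Y$ contains all pairs $(|{+}{+}\rangle\otimes\chi_1,\,|{+}{+}\rangle\otimes\chi_2)$. One of these is $\Psi_3$.

*All charges are reproduced.* Let $J$ be the charges of an arbitrary system of twistors. Let $J^0$ be the tensor (1.2) with $E=1$ and $s=0$, which we have just realized by twistors. For $\eta>0$, joining the two systems after a rescaling gives the charges $J^\eta=J+\eta J^0$.

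Write $g\in G$ in its Cartan decomposition, with two commuting boosts of rapidities $t_1,t_2$ between two elements of the maximal compact subgroup. Since twistor energies are nonnegative,

$$
(gJ^\eta)_{0'0}\ge\eta\,(gJ^0)_{0'0}=\eta\cosh t_1\cosh t_2 . \tag{2.4}
$$

The left side therefore attains a minimum on $G$. Its derivatives along the boosts are, up to sign, the mixed components $(gJ^\eta)_{0a}$ and $(gJ^\eta)_{0'a}$. These vanish at the minimum. A rotation now gives the form (1.2), with $|s_j|\le E$ by Eq. (2.1).

Thus $J^\eta$ lies on the orbit of a particle and is realized by $\nu_d$ twistors. By Eq. (1.1), the map from twistors to charges is proper, so its image is closed. Letting $\eta\to0$ shows that $J$ is realized by $\nu_d$ twistors.

*Fewer twistors do not suffice.* For $d\le7$ this follows from the necessary conditions proved in Sec. II B. For $d\ge8$, consider

$$
\sigma^*=(1^{r-2},\tfrac12,0). \tag{2.5}
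$$

Suppose first that $W=\Delta$. This covers one twistor for $d\equiv0,1,3,4\pmod8$, and two twistors of opposite chirality for $d\equiv2\pmod8$. By Lemma 3, a vector attaining $\sigma^*$ has the form $|{+}^{r-2}\rangle\otimes\chi$. Here $\chi$ is either a spinor of $\mathrm{Spin}(5)$, or a sum of two spinors of $\mathrm{Spin}(4)$ of opposite chirality. Purity in the first case, and Lemma 4 with $\alpha+\beta=E$ in the second, give $s_{r-1}=E$. This contradicts Eq. (2.5).

Suppose next that $d\equiv2\pmod4$ and all twistors have the same chirality $\pm$. Every weight of $\Delta_\pm$ obeys $\varepsilon_1+\dots+\varepsilon_{r-1}\mp\varepsilon_r\le r-2$. Since $\sigma$ is an average of weights,

$$
\sigma_1+\dots+\sigma_{r-1}\mp\sigma_r\le r-2 . \tag{2.6}
$$

The vector $\sigma^*$ violates this for both signs.

These two arguments exclude every system of fewer than $\nu_d$ twistors. The subset of $\Sigma_d$ attained by such systems is closed. Its complement is nonempty, so it contains an open set of interior points of $\Sigma_d$, and these are massive particles.

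### B. Part (b)

For even $d$, a spatial reflection reverses $s_r$ and preserves the number of twistors. We may therefore list the labels by absolute value. In view of the upper bound already proved, only systems of fewer than $\nu_d$ twistors need to be examined.

*Dimension 3.* Here $\psi$ is a $2\times n$ matrix, and $q=0$ means $\psi\psi^{\rm T}=0$. The rows thus span an isotropic subspace of $\mathbb C^n$. For $n=1$ this forces $\psi=0$. For $n=2,3$ it forces $\psi$ to have rank at most one, which gives $E=s_1$. This value is attained for $n=2$.

*Dimensions 4, 6 and 10.* For one twistor, the vector $V=q(\psi)$ is null and satisfies $(V\cdot\gamma)\psi=0$, by the usual Fierz identity. It vanishes exactly when $\psi$ is a pure spinor times a flavor vector [12,17]. Hence one twistor describes precisely the particles with $E=s_1=\dots=s_r$.

For two twistors, the condition is $V_1=-V_2$. There are two possibilities.

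- If $V_1\ne0$, this null vector annihilates both twistors, and $E=s_1$ by Lemma 3. For $d=10$, the remaining labels are those of two chiral spinors of $\mathrm{Spin}(8)$. Lemma 4 with $m=4$ then gives either $s_2=s_3$ and $s_4=s_5$, or $s_3=s_4$.
- If $V_1=0$, both twistors are pure, and Lemma 4 applies with $m=r$ and $\alpha+\beta=E$.

Together these give the necessity of the conditions in the table.

For sufficiency, apply Lemma 1 to a product of two cones of pure spinors, one in each twistor, with fixed flavors. This product is irreducible and lies in $X$. Weight vectors and the $\Psi_k$ provide the following vertices.

| $d$ | chiralities of the pure spinors | vertices | region obtained |
|---|---|---|---|
| 4 | $+,+$ | $\omega_0,\omega_+$ | $s_1=s_2$ |
| 4 | $+,-$ | $\omega_\pm$ | $E=s_1$ |
| 6 | $+,-$ | $\omega_0,\omega_\pm$ | $s_1=s_2$ |
| 10 | $+,+$ | $\omega_1,\omega_3,\omega_+$ | $E=s_1,\ s_2=s_3,\ s_4=s_5$ |
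| 10 | $+,-$ | $\omega_0,\omega_2,\omega_\pm$ | $s_1=s_2,\ s_3=s_4$ |

Two regions remain: $E=s_1$ for $d=6$, and $E=s_1,\ s_3=s_4$ for $d=10$. Take two twistors of opposite chirality, of the form $|{+}\rangle\otimes\chi$. On this subspace, conservation of weight reduces $q=0$ to one equation. As in Lemma 2, it is a nondegenerate quadric, here in 8 or 16 variables, and so it is irreducible. We may apply Lemma 1 to it with the group $\mathrm{Spin}(d-2)$.

The quadric attains $\omega_\pm$, and for $d=10$ it contains $\Psi_2$. To obtain $\omega_1$, take in each twistor a sum of two opposite weight vectors of $\mathrm{Spin}(d-2)$, with orthogonal flavors if $d=6$. Each sum has zero $\mathrm{Spin}(d-2)$ labels and gives a nonzero value of the quadratic form. Rescaling one of them by a complex number makes the two values cancel. The convex hulls of these vertices are the two remaining regions.

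*Dimensions 5, 7, 8 and 9.* Counting components shows that one twistor is the restriction of one twistor in dimension $d'$, where $d'=6$ for $d=5$ and $d'=10$ otherwise. The equations $q=0$ say that the null vector $V\in\mathbb C^{d'}$ points along the $d'-d$ extra directions.

If $V=0$, then $\psi$ is pure in dimension $d'$. Its annihilator meets $\mathbb C^d$ in dimension at least $k=d-d'/2$. Lemma 3 gives $E=s_1=\dots=s_k$, with $k=2,2,3,4$ for $d=5,7,8,9$.

If $V\ne0$, there must be at least two extra directions, so $d=7$ or $8$. After a rotation of these directions, $\psi$ is a chiral spinor of $\mathrm{Spin}(8)$, and all its labels are equal.

Conversely, weight vectors settle $d=5,9$. With an orthonormal flavor basis $u_1,u_2$ and arbitrary coefficients $x,y$, the other listed particles are given by

$$
\begin{aligned}
d=7:&\quad x|{+}{+}{+}\rangle u_1+y|{+}{+}{-}\rangle u_2, &&\big(x|{+}{+}{+}\rangle+y|{-}{-}{-}\rangle\big)u_1,\\
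d=8:&\quad x|{+}{+}{+}{+}\rangle+y|{+}{+}{+}{-}\rangle, &&x|{+}{+}{+}{+}\rangle+y|{-}{-}{-}{-}\rangle .
\end{aligned}
$$

The vectors on the left lie in $X$ by (R2). Those on the right lie in $X$ because they involve only one flavor or one chirality.

*Dimension 11.* Fix a unit vector $e\in\mathbb R^{11}$. Under the subgroup fixing $e$, one twistor splits into two ten-dimensional twistors of opposite chirality. The equations $q=0$ become $V_1=-V_2$, together with the vanishing of the invariant pairing of the two spinors.

If $V_1\ne0$, it annihilates both spinors. If $V_1=0$, both are pure, and the vanishing of their pairing implies that their annihilators intersect nontrivially [17]. In either case, the restriction of $S$ to $e^\perp$ has largest label $E$.

Choose $e$ in the first rotation plane of $S$. The restricted labels are then $(s_2,\dots,s_5,0)$, so $E=s_1=s_2$. By Lemma 3, the other labels belong to a spinor of $\mathrm{Spin}(7)$, and hence $s_3=s_4=s_5$. Conversely, all these particles are given by $|{+}{+}\rangle\otimes\big(x|{+}{+}{+}\rangle+y|{-}{-}{-}\rangle\big)$, which lies in $X$ by (R2).

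### C. Part (c)

Let $d\ge12$, so that $r\ge6$, and take the code of Lemma 5. Put $\varepsilon_j(c)=(-1)^{c_j}$. For a fixed unit flavor vector $u$, define

$$
\psi=\sum_{c\in\mathcal C}\sqrt{p(c)}\;|\varepsilon(c)\rangle\otimes u,\qquad
p(c)=\frac{2}{|\mathcal C|}\Big(E+\sum_{j=1}^rs_j\,\varepsilon_j(c)\Big). \tag{2.7}
$$

The hypothesis $E\ge\sum_j|s_j|$ ensures that $p\ge0$. If $d\equiv2\pmod4$, then $r$ is odd and the code is even, so all terms lie in $\Delta_+$. In every dimension, therefore, $\psi$ is a single twistor.

Any two words agree in at least two places, so $q(\psi)=0$ by (R2). Distinct words differ in at least three places, so (R1) applies. Since the dual code has no word of weight 1 or 2, the functions $1,\varepsilon_1,\dots,\varepsilon_r$ are distinct characters of $\mathcal C$. Their orthogonality gives

$$
\tfrac12\sum_cp(c)=E,\qquad\tfrac12\sum_cp(c)\,\varepsilon_j(c)=s_j .
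$$

Thus $\psi$ has the charges (1.2), and the theorem follows. ∎

## III. Remarks

For $d=4$, the charges (1.1) are the fifteen conformal charges of Minkowski space. The momentum alone reduces to two twistors [5], whereas the full set reduces to three, and in general to no fewer. The latter reduction is an equality of charges. It cannot always be achieved by a $U(n)$ transformation, since such a transformation preserves the span of the twistors, which may have dimension four.

Parts (b) and (c) give the least number of twistors for a massive spinless particle in every dimension:

| spacetime | $AdS_4$ | $AdS_5$ | $AdS_6$ | $AdS_7$ | $AdS_8$ | $AdS_9$ | $AdS_{10}$ | $AdS_{11}$ | $AdS_{12}$ | $AdS_{\ge13}$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $\tau$ | 4 | 2 | 2 | 2 | 1 | 1 | 2 | 2 | 2 | 1 |

The first two entries agree with Refs. [6,7]. In $AdS_7$, two twistors of opposite chirality replace the four of equal chirality used in Refs. [7,9]. The second chirality is also indispensable there: by Eq. (2.6), no number of twistors of equal chirality describes a particle with $s_1+s_2-|s_3|>E$.

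For $d\le11$, a particle with $\tau=1$ satisfies at least one equality among its labels. For $d\ge12$, part (c) supplies an open set of such particles. The threshold for a one-twistor description of generic massive particles is therefore exactly $AdS_{13}$.

The orbit structure of the varieties $X$ in low dimensions has been studied in connection with twists of supersymmetric theories [12,18]. Moment maps of spinor representations, without the equations $q=0$, are studied in Refs. [13,19]. The problem solved here is to determine which spins those equations allow.

The theorem is classical, and it concerns models whose charges are the bilinears (1.1). It does not cover additional spin variables, or twistors of negative energy such as those used for the exotic orbits in Ref. [9]. For $d\ge12$ with $d\not\equiv5,7\pmod8$, we have found the exact maximum of $\tau$ and a region where $\tau=1$, but not the value of $\tau$ for every individual particle.
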